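\documentclass[reqno,11pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exm}[thm]{Example}

\title[A density result beyond Gromov hyperbolicity]{A density result for homogeneous Sobolev spaces beyond Gromov hyperbolicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that $C^\infty(\Omega)\cap W^{k,\infty}(\Omega)$ is dense in $L^{k,p}(\Omega)$ in a bounded domain $\Omega\subset\R^n$ whose quasihyperbolic triangles within distance $R$ of a base point are $o(\log R)$-thin. For $p<n$ this rate is optimal. For $p\ge n$ a power of $R$ is allowed, and if moreover $k=1$, then $h(R)$-thin triangles guarantee density exactly when $\int^\infty h^{-n}\,dR=\infty$.
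\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the approximation of Sobolev functions in a bounded domain $\Omega\subset\R^n$, $n\ge2$, by functions with bounded derivatives. Such approximation can fail; see Kolsrud \cite{Kol}, O'Farrell \cite{OF} and Koskela \cite{Kos}. Koskela--Zhang \cite{KZ} proved that $W^{1,\infty}$ is dense in $W^{1,p}$ in simply connected planar domains, and Nandi--Rajala--Schultz \cite{NRS} treated the homogeneous spaces $L^{k,p}$ in the same domains. In higher dimensions a curvature assumption replaces the topological one. Koskela--Rajala--Zhang \cite{KRZ} proved first order density when $\Omega$ is Gromov hyperbolic in the quasihyperbolic metric $k_\Omega$. Nandi \cite{N} proved that $C^\infty(\Omega)\cap W^{k,\infty}(\Omega)$ is then dense in $L^{k,p}(\Omega)$ for all $k\ge 1$ and $1\le p<\infty$, and asked which other conditions give density.

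The proof in \cite{N} covers a formally larger class of radially hyperbolic domains, and Koivu \cite{Koi} has carried the first order result over to metric spaces. Both assume the ball separation condition. By a theorem of Guo--Huang--Wang \cite{GHW}, that condition is equivalent to Gromov hyperbolicity for Euclidean domains.

We allow the hyperbolicity constant to tend to infinity and ask how fast it may do so. Fix $x_0\in\Omega$. Let $\delta(R)$ be the least number such that every quasihyperbolic geodesic triangle with vertices within $k_\Omega$-distance $R$ of $x_0$ is $\delta(R)$-thin. By a \emph{gauge} we mean a concave nondecreasing function $h\colon[0,\infty)\to[1,\infty)$. We call $\Omega$ \emph{$h$-hyperbolic} if $\delta(R)\le Ch(R)$ for some $C$ and all $R$. This does not depend on $x_0$. A constant gauge gives the Gromov hyperbolic domains, and the gauge $1+R$ gives all domains.

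\begin{thm}\label{main}
Let $k\ge1$ and $1\le p<\infty$, and let $\Omega\subset\R^n$ be a bounded $h$-hyperbolic domain. Then $C^\infty(\Omega)\cap W^{k,\infty}(\Omega)$ is dense in $L^{k,p}(\Omega)$ in each of the following cases:
\begin{enumerate}
\item[(a)] $\liminf_{R\to\infty}h(R)/\log R=0$;
\item[(b)] $p\ge n$ and $h(R)=O(R^{1/(2n^2p)})$;
\item[(c)] $p\ge n$, $k=1$ and $\int_0^\infty h(R)^{-n}\,dR=\infty$.
\end{enumerate}
\end{thm}

The theorem of \cite{N} is the case of constant $h$. Example \ref{strict} is a domain covered by (a) that is not Gromov hyperbolic. The growth conditions in (a) and (c) cannot be weakened.

\begin{thm}\label{sharp}
Let $k\ge1$ and $1\le p<\infty$, and let $h$ be a gauge. Suppose that
\begin{enumerate}
\item[(a)] $p<n$ and $\liminf_{R\to\infty}h(R)/\log R>0$, or
\item[(b)] $\int_0^\infty h(R)^{-n}\,dR<\infty$.
\end{enumerate}
Then there is a bounded $h$-hyperbolic domain $\Omega\subset\R^n$ in which $W^{k,\infty}(\Omega)$ is not dense in $L^{k,p}(\Omega)$.
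\end{thm}

The admissible gauges are therefore determined exactly for $p<n$ and every $k$, and for $k=1$ and every $p$. For every $k$, some positive power of $R$ is admissible if and only if $p\ge n$. When $k\ge2$ and $p\ge n$ we do not know the critical power: the two theorems place it between $1/(2n^2p)$ and $1/n$. At first order the results also sharpen the $W^{1,\infty}$-density theorem of \cite{KRZ}.

\begin{cor}\label{cor}
For $k=1$, Theorems \ref{main} and \ref{sharp} hold with $W^{1,p}(\Omega)$ in place of $L^{1,p}(\Omega)$.
\end{cor}

For cases (a) and (b) of Theorem \ref{main} we use the inner extension method of \cite{KZ,KRZ,NRS,N}, with the approximating polynomials of Jones \cite{J}. The uniformization of Bonk--Heinonen--Koskela \cite{BHK} is not available in our domains. We replace it by binary trees of geodesics attached to a curve. These play the part of the curve pencils of Semmes \cite{Se}, and they give versions of the ball separation and Gehring--Hayman properties. In case (c) the approximants are infima of path integrals, as in Cheeger \cite{Ch} and Eriksson-Bique \cite{EB}, and the weight is found by duality with measures on curves, as in \cite{ADS}. Our counterexamples use a perforated wall, an idea taken from \cite{Kos}. Error terms that grow sublinearly with the distance to a base point are familiar in coarse geometry; see Cornulier \cite{Co}.

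Section \ref{notation} fixes notation, and Section \ref{prelims} constructs the trees. Cases (a) and (b) of Theorem \ref{main} are proved in Section \ref{density} and case (c) in Section \ref{first}. Section \ref{examples} contains the examples and the proofs of Theorem \ref{sharp} and Corollary \ref{cor}.

\section{Notation}\label{notation}

We write $d(x)=\dist(x,\partial\Omega)$. A curve is a continuous path on a compact interval. Its \emph{qh-length} is $\int ds/d$, and $k_\Omega$ is the associated distance. Geodesics are always quasihyperbolic, and $\B(x,t)$ is the closed $k_\Omega$-ball. The symbols $B(x,r)$, $\diam$ and $\dist$ are Euclidean. A triangle is $\delta$-thin if each side lies in the closed $\delta$-neighbourhood of the other two; degenerate triangles are allowed. We put $\varrho(x)=k_\Omega(x_0,x)$. The sets $\{\varrho\le R\}$ are compact.

A cube $Q$ has center $x_Q$ and side length $\ell(Q)$, and $\lambda Q$ is its concentric dilate. The mean of $g$ over $E$ is $g_E$. We write $a\lesssim b$ for $a\le Cb$, and $a\simeq b$ if also $b\lesssim a$. In Sections \ref{prelims} and \ref{density} the constants depend only on $n$, $k$, $p$ and the number of derivatives taken.

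\section{Preliminaries}\label{prelims}

The space $L^{k,p}(\Omega)$ consists of the $u\in L^1_{loc}(\Omega)$ with $\nabla^ku\in L^p(\Omega)$, and has the seminorm $\|\nabla^ku\|_{L^p(\Omega)}$. Its smooth members form a dense subspace \cite[Section 1.1.5]{M}. Recall that $k_\Omega(x,y)\le1$ if $|x-y|\le d(x)/2$, and that
\begin{equation}\label{qh}
|x-y|\le e^{k_\Omega(x,y)}d(x),\qquad d(y)\le e^{k_\Omega(x,y)}d(x).
\end{equation}

\subsection{Whitney decomposition and approximating polynomials}

We use closed dyadic Whitney cubes with $\diam Q\le\dist(Q,\partial\Omega)\le4\diam Q$. Each has qh-diameter at most $1$, and a curve of qh-length $t$ meets at most $C(1+t)$ of them. Let $Q^*$ be the union of the Whitney cubes touching $Q$, and let $\{\phi_Q\}$ be the usual smooth partition of unity, with $\phi_Q$ supported in $\frac98Q\subset Q^*$.

Given $u$, let $P_Q$ be the polynomial of degree less than $k$ such that $\nabla^\mu(u-P_Q)$ has mean zero on $Q$ for $\mu<k$. If $Q'$ touches $Q$ and $\mu\le k$, the Poincar\'e inequality gives (see \cite{J})
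\begin{equation}\label{poincare}
\|\nabla^\mu(u-P_Q)\|_{L^p(Q)}+|Q|^{1/p}\sup_Q|\nabla^\mu(P_Q-P_{Q'})|\lesssim\ell(Q)^{k-\mu}\|\nabla^ku\|_{L^p(Q^*)}.
\end{equation}

\subsection{Some geometric consequences of thin triangles}

Until the end of Section \ref{first}, $\Omega$ and $h$ are as in Theorem \ref{main}. By concavity $h(R)/R$ is nonincreasing, and in each of the three cases it tends to zero. Multiplying $h$ by a constant, we assume $\delta(R)\le h(R)$. Put
\[
\kappa=2^{1/(4n)}<1.1,\qquad h_j=h(R_j),\qquad R_{j+1}=R_j+500h_j,
\]
with $R_0$ so large that $h(R_{j+1}+1)\le\kappa h_j$ for all $j\ge0$. Each Whitney cube meets at most two of the layers
\[
L_j=\{R_j-100h_j\le\varrho\le R_{j+1}+100h_j\}.
\]
For every $x$ fix a geodesic $\Gamma_x$ from $x_0$ to $x$. Let $\pi_jx$ be its point at distance $\min\{R_j,\varrho(x)\}$ from $x_0$, and put $k_j(x,y)=k_\Omega(\pi_jx,\pi_jy)$.

\begin{lem}\label{contract}
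\textup{(i)} If $\varrho(x)\ge R_{j+1}-200h_j$ and $k_{j+1}(x,y)\le200h_j$, then $k_j(x,y)\le3h_j$.

\textup{(ii)} If $k_\Omega(x,y)\le1$, then $k_j(x,y)\le6h_j$ for all $j$.
\end{lem}

\begin{proof}
(i) Take the triangle with vertices $x_0,\pi_{j+1}x,\pi_{j+1}y$ and two sides along $\Gamma_x,\Gamma_y$. It is $\kappa h_j$-thin, and $\varrho\ge R_j+100h_j$ on its third side. So $\pi_jx$ is within $\kappa h_j$ of $\Gamma_y$, and hence within $2\kappa h_j$ of $\pi_jy$.

(ii) If $\varrho(x)\le R_{j+1}$, the triangle $x_0,x,y$ shows that $\pi_jx$ is within $\kappa h_j+1$ of $\Gamma_y$. Hence $k_j(x,y)\le2\kappa h_j+3\le6h_j$. The smaller values of $j$ follow from (i) by downward induction.
\end{proof}

Let $\gamma\subset\Omega$ be a curve. A \emph{node} of $\gamma$ of generation $j$ is a pair $(x,j)$ such that
\[
x\in\gamma,\qquad \varrho(x)\ge R_j-100h_j,\qquad k_j(x,y)>6h_j\ \text{ for some }y\in\gamma.
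\]
If $\varrho(x)\le R_{j+1}$, the node is \emph{terminal}, and $T(x,j)$ denotes the part of $\Gamma_x$ from $\pi_jx$ to $x$. Otherwise $k_{j+1}(x,y)>200h_j$ by Lemma \ref{contract}(i). Walking along $\gamma$ and using Lemma \ref{contract}(ii), we can then choose $x'\in\gamma$ with $80h_j\le k_{j+1}(x,x')\le90h_j$. The pairs $(x,j+1)$ and $(x',j+1)$ are nodes, called the \emph{children} of $(x,j)$. In this case $T(x,j)$ is the part of $\Gamma_x$ from $\pi_jx$ to $\pi_{j+1}x$, followed by a geodesic to $\pi_{j+1}x'$.

Each node is thus the root of a finite binary tree. Descending from $(x,j)$ to a terminal node along the curves $T$, we obtain a curve from $\pi_jx$ to a point of $\gamma$. We call it a \emph{branch} of $(x,j)$. Two nodes $(x,j)$ and $(y,j)$ are \emph{separated} if $k_j(x,y)>12h_j$. Siblings are separated.

\begin{lem}\label{tree}
\textup{(i)} The curve $T(x,j)$ lies in $L_j$ and has qh-length at most $600h_j$.

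\textup{(ii)} Every point $z$ of a branch of $(x,j)$ satisfies $k_j(x,z)\le3h_j$.

\textup{(iii)} Children of separated nodes are separated, and no Whitney cube meets the curves $T$ of two separated nodes.
\end{lem}

\begin{proof}
Part (i) is clear from the construction. In (ii), if $z$ lies on the part of $T(x,j)$ along $\Gamma_x$, use the thinness of the bigon formed by $\Gamma_z$ and the initial segment of $\Gamma_x$. If $z$ lies on the rest of $T(x,j)$, then $k_{j+1}(x,z)\le180h_j$. If $z$ lies on a branch of a child, then $k_{j+1}(x,z)\le90h_j+3h_{j+1}$ by induction. In these two cases Lemma \ref{contract}(i) applies.

Lemma \ref{contract}(i) also gives $k_j(x,x')\le3h_j$. So if children of $(x,j)$ and $(y,j)$ are not separated, then $k_j(x,y)\le9h_j$. If a Whitney cube meets $T(x,j)$ and $T(y,j)$, then $k_j(x,y)\le12h_j$ by (ii) and Lemma \ref{contract}(ii).
\end{proof}

Parts (i) and (ii) of the next lemma replace the ball separation and Gehring--Hayman properties. Part (iii) says that in suitable generations no exponential factor is lost.

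\begin{lem}\label{sep}
Let $\gamma\subset\Omega$ be a curve. If $(x,j)$ is a node of $\gamma$ with $\varrho(x)\ge R_j$, and $w=\pi_jx$, then
\begin{enumerate}
\item[(i)] some branch of $(x,j)$ lies in $B(w,e^{Ch_j}d(w))$;
\item[(ii)] $\diam\gamma\ge e^{-Ch_j}d(w)$.
\end{enumerate}
Moreover, there is $C_0=C_0(n)$ such that the following holds with $M=\lceil C_0h_j^{n-1}\rceil$.
\begin{enumerate}
\item[(iii)] Suppose that $\gamma\subset\overline B(c,r)$, where $c\in\Omega$ and $d(c)\le r$, and that $h_{j+2M}\le2h_j$. Among any $M$ consecutive integers in $(j,j+2M]$ there is an $i$ such that, for every node $(x,i)$ with $\varrho(x)\ge R_i$, the ball $B(c,2r)$ contains $\B(\pi_ix,6h_i)$ and a branch of $(x,i)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $c\in\Omega$, $d(c)\le2r$ and $\lambda\ge2$, and put
\[
f(z)=\log\min\{\max\{|z-c|,r\},\lambda r\},\qquad e_i=\sum_{Q\cap L_i\ne\emptyset}(\osc_Qf)^n .
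\]
For $z$ in a Whitney cube $Q$ we have $\diam Q\le|z-c|+2r$. Hence $\osc_Qf\lesssim\ell(Q)/\max\{|z-c|,r\}$, and $\osc_Qf=0$ unless $Q\subset B(c,4\lambda r)$. Integration gives $\sum_ie_i\lesssim\log\lambda$.

Choose a branch $\beta$ of $(x,j)$ at random, taking each child with probability $1/2$. A given node at depth $m$ is used with probability $2^{-m}$. By Lemma \ref{tree}, the curves $T$ at depth $m$ meet at most $C2^m\kappa^mh_j$ Whitney cubes, and no cube meets two of them. By H\"older's inequality the expectation of $\osc_\beta f$ is at most
\[
C\sum_{m\ge0}2^{-m}(2^m\kappa^mh_j)^{1-1/n}e_{j+m}^{1/n}\lesssim E_j^{1/n},\qquad\text{where }E_j=h_j^{n-1}\sum_{m\ge0}2^{-m/2}e_{j+m}.
\]
So $\osc_\beta f\lesssim E_j^{1/n}$ for some branch. Summing along geodesics from $w$ gives the same bound for the oscillation of $f$ on $\B(w,6h_j)$.

Since $E_j\lesssim h_j^{n-1}\log\lambda$, we get $\osc_\beta f<\log\lambda$ for $\lambda=e^{Ch_j}$ with $C$ large. The choice $c=w$, $r=d(w)$ gives (i). For (ii) take $c=x$ and $r=\diam\gamma$. Here $d(x)\le2r$, since otherwise $\gamma\subset\B(x,1)$ and $(x,j)$ would not be a node. As $\beta$ ends on $\gamma$, we obtain $|w-x|<\lambda r$, and so $d(w)\le(\lambda+2)r$.

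For (iii) take $\lambda=2$. The sum of $E_i$ over $j<i\le j+2M$ is at most $Ch_j^{n-1}$. If $C_0$ is large, then among any $M$ of these indices there is one for which both oscillations are less than $\frac12\log2$. Since $f=\log r$ on $\gamma$, this proves (iii).
\end{proof}

\section{Density in the $L^{k,p}$-norm}\label{density}

Cases (a) and (b) of Theorem \ref{main} follow from an estimate at a single level.

\begin{prop}\label{level}
Let $u\in C^\infty(\Omega)\cap L^{k,p}(\Omega)$ and $j\ge0$. There is $v\in C^\infty(\Omega)$, with bounded derivatives of all orders, such that $v=u$ on $\{\varrho\le R_j\}$ and
\[
\int_{\{\varrho>R_j\}}|\nabla^kv|^p\le\Theta\int_{\{|\varrho-R_j|\le T\}}|\nabla^ku|^p .
\]
Here one can take
\begin{enumerate}
\item[(A)] $\Theta=e^{Ch_j}$ and $T=Ch_j$, or
\item[(B)] $\Theta=Ch_j^{n(n+1)p}$ and $T=Ch_j^n$, if $p\ge n$ and $h_j^n/R_j$ is small enough.
\end{enumerate}
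\end{prop}

Fix $j$ and write $H=h_j$, $R=R_j$, $\pi=\pi_j$ and $\Omega'=\{\varrho>R\}$. Let $M$ be as in Lemma \ref{sep}. In case (B) concavity gives $h_{j+2M}\le2H$, and so $R_{j+2M}-R\lesssim H^n$.

\subsection{A decomposition of $\Omega$}

The \emph{width} of a curve is its diameter with respect to $k_j$. A curve is \emph{wide} if its width exceeds $12H$. If $x$ lies on a wide curve and $\varrho(x)\ge R$, then $(x,j)$ is a node. Define
\[
s(z)=d(z)+\inf\{\diam\gamma:\ z\in\gamma,\ \text{and $\gamma$ is wide or meets }\{\varrho\le R\}\}.
\]
Then $|s(z)-s(z')|\le2\diam\gamma$ whenever $z$ and $z'$ lie on a curve $\gamma$.

\begin{lem}\label{scale}
Let $z\in\Omega'$ and $w=\pi z$.
\begin{enumerate}
\item[(i)] There is a curve $\gamma_z\subset\{\varrho\ge R\}$ through $z$, of diameter at most $2s(z)$ and width at most $18H$, that is wide or meets $\{\varrho=R\}$.
\item[(ii)] A curve of diameter at most $2s(z)+e^{CH}d(w)$ and width at most $CH$ joins $z$ to $w$. Also $s(z)\ge e^{-CH}d(w)$.
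\item[(iii)] No curve through $z$ of diameter at most $s(z)/4$ is wide.
\item[(iv)] There is a constant $C_1$ such that no curve on which $s>e^{C_1H}d\circ\pi$ is wide.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Cut an almost optimal curve into pieces of qh-diameter at most $1$. Starting from $z$, add adjacent pieces one at a time, and stop as soon as the curve is wide or reaches $\{\varrho=R\}$. Each piece adds at most $6H$ to the width.

(ii) Suppose that $\gamma_z$ contains a point $y$ with $\varrho(y)=R$. Then $k_\Omega(y,w)\le18H$ and $d(y)\le3s(z)$. Continue $\gamma_z$ by a geodesic from $y$ to $w$, and use \eqref{qh}. Otherwise $(z,j)$ is a node of $\gamma_z$, and we use Lemma \ref{sep}(i),(ii) and Lemma \ref{tree}(ii).

(iii) If $d(z)<s(z)/2$, this follows from the definition of $s$. Otherwise the curve lies in $\B(z,1)$, and Lemma \ref{contract}(ii) applies.

(iv) Such a curve lies in $\Omega'$, since $s=d\circ\pi$ outside $\Omega'$. Suppose it is wide, and let $x$ be one of its points. A branch as in Lemma \ref{sep}(i) joins $\pi x$ to a point $y$ of the curve, and $k_j(x,y)\le3H$. Hence $s(y)\le e^{CH}d(\pi x)\le e^{(C+3)H}d(\pi y)$. This is a contradiction if $C_1=C+3$.
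\end{proof}

For $z\in\Omega'$ choose a dyadic cube $I\ni z$ with $s(z)/2<100\sqrt n\,\ell(I)\le s(z)$. Let $U$ be the component containing $z$ of the intersection of $\Omega$ with the interior of $2I$. Let $\mathcal U$ be the family of all pairs $(I,U)$ so obtained. For each pair fix one point $z_U$ that produces it. On $U$ we have $s\simeq\ell(I)$, and $k_j(\cdot,z_U)\le12H$ by Lemma \ref{scale}(iii). In particular the sets $U$ have bounded overlap.

Take standard cut-off functions $\theta_I$, equal to $1$ on $I$ and supported in the interior of $2I$. The functions $\theta_I\chi_U$ are smooth in $\Omega$. Dividing them by their sum, we get a partition of unity $\{\varphi_U\}$ on $\Omega'$ with $|\nabla^\mu\varphi_U|\lesssim\ell(I)^{-\mu}$.

We now assign to each pair a point $a_U$. Call $U$ \emph{remote} if $s(z_U)>e^{C_2H}d(\pi z_U)$. Here $C_2$ is a large constant, chosen in particular so that the inequality of Lemma \ref{scale}(iv) holds throughout every remote $U$. In each component of the union of the remote sets fix a point $z^*$, and put $a_U=\pi z^*$ for all remote $U$ in that component. By Lemma \ref{scale}(iv), $k_\Omega(a_U,\pi z_U)\le12H$.

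Suppose that $U$ is not remote, and write $z=z_U$. In case (A) put $a_U=\pi z$. In case (B) let $a_U$ be a point of $\gamma_z$ with $\varrho\le R_{j+M}$, if there is one. If there is none, then $\gamma_z$ is wide, and $(z,i)$ is a node of $\gamma_z$ for $j\le i\le j+M$ by Lemma \ref{contract}(i). By Lemma \ref{sep}(iii), one of these nodes has a branch in $B(z,4s(z))$. Put $a_U=\pi_iz$ for that node.

In case (B) every pair now has the following property:
\begin{equation}\label{anchor}
\begin{gathered}
R\le\varrho(a_U)\le R_{j+M},\text{ and $a_U$ is joined to $z_U$ by a curve}\\
\text{of diameter at most $C\ell(I)$ and width at most $CH$.}
\end{gathered}
\end{equation}
For remote $U$, use the curve of Lemma \ref{scale}(ii) followed by a geodesic to $a_U$, and the fact that $C_2$ is large. For the other $U$, use $\gamma_z$ and, where needed, the branch. The width of the branch is at most $6H$, by Lemma \ref{tree}(ii) and repeated use of Lemma \ref{contract}(i).

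\begin{lem}\label{join}
Let $(I,U)\in\mathcal U$. Suppose that either $a=a_{U'}\ne a_U$ for some $(I',U')\in\mathcal U$ with $U\cap U'\ne\emptyset$, or $a\in U$ and $R<\varrho(a)\le R+3$. Then $a$ and $a_U$ are joined by a curve $\beta\subset\lambda I$ of qh-length at most $N$, on which $|\varrho-R|\le T$ and $d\ge e^{-N}\ell(I)$. Here
\[
N=T=CH,\ \ \lambda=e^{CH}\ \text{ in case \textup{(A)}},\qquad N=CH^{n(n+1)},\ \ T=CH^n,\ \ \lambda=C\ \text{ in case \textup{(B)}}.
\]
\end{lem}

\begin{proof}
Let $w=\pi z_U$. We first check that
\begin{equation}\label{size}
e^{-CH}\ell(I)\le d(w)\le e^{CH}\ell(I).
\end{equation}
The upper bound is Lemma \ref{scale}(ii). For the lower bound in the first alternative, note that one of $U,U'$ is not remote, that $\ell(I')\simeq\ell(I)$, and that $k_j(z_U,z_{U'})\le24H$. In the second alternative, $\ell(I)\simeq s(a)\lesssim d(\pi a)$ and $k_\Omega(\pi a,w)\le12H$.

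In case (A) both $a$ and $a_U$ lie in $\B(w,CH)$. A geodesic between them has the required properties, by \eqref{qh}, \eqref{size} and Lemma \ref{scale}(ii).

Consider case (B). By \eqref{anchor}, a curve $\gamma\subset\overline B(z_U,r)$ joins $a_U$ to $a$, where $d(z_U)\le r\simeq\ell(I)$ and $\pi(\gamma)\subset\B(w,CH)$. Choose $i\in(j+M,j+2M]$ by Lemma \ref{sep}(iii). The end points of $\gamma$ satisfy $\varrho\le R_{i-1}$, so every $x\in\gamma$ with $\varrho(x)\ge R_i$ gives a node $(x,i)$.

Cut $\gamma$ into pieces of qh-diameter at most $1$. If a piece contains such a point $x$, replace it by two geodesics that join $\pi_ix$ to the $\pi_i$-images of its end points. These geodesics lie in $\B(\pi_ix,6h_i)$. The other pieces are fixed by $\pi_i$. We obtain a curve $\gamma'$ from $a_U$ to $a$ with
\[
\gamma'\subset B(z_U,2r)\cap\B(w,t),\qquad t=CH^n .
\]

It remains to shorten $\gamma'$. From $y\in\gamma'$ follow a geodesic towards $w$ until it reaches $w$ or leaves $B(z_U,3r)$. In the latter case it has travelled Euclidean distance at least $r$, so it has passed a point with $d\ge r/t$. Only $Ct^n$ Whitney cubes contain such points. Call their centers, and $w$, the \emph{targets}. Every $y\in\gamma'$ is then joined to a target by a curve of qh-length at most $t+1$ in $CI\cap\B(w,t+1)$.

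Take points $y_0=a_U,\dots,y_\nu=a$ on $\gamma'$ with $k_\Omega(y_q,y_{q+1})\le1$, and assign a target to each. Go from $y_0$, through its target, to the last $y_q$ with the same target. Step to $y_{q+1}$ and repeat. No target is used twice, so the resulting curve has qh-length at most $Ct^{n+1}$. It lies in $CI\cap\B(w,t+1)$, and the lower bound for $d$ follows from \eqref{size}.
\end{proof}

\subsection{Proof of Theorem \ref{main} in cases (a) and (b)}

\begin{proof}[Proof of Proposition \ref{level}]
For each $a\in\Omega$ let $P_a$ be the polynomial $P_Q$ of a fixed Whitney cube containing $a$. Let $\psi$ be the sum of those $\phi_Q$ whose supports meet $\{\varrho\le R\}$. Then $\psi=1$ near $\{\varrho\le R\}$ and $\psi=0$ on $\{\varrho>R+3\}$. Define
\[
v=\psi u+(1-\psi)\sum_{(I,U)\in\mathcal U}\varphi_UP_{a_U}.
\]
The numbers $\ell(I)$ are bounded below by Lemma \ref{scale}(ii), and the points $a_U$ lie in a compact set. So only finitely many polynomials occur, and all derivatives of $v$ are bounded.

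Let $\mathcal Q(I)$ consist of the Whitney cubes that meet both $\lambda I$ and $\{|\varrho-R|\le T\}$ and satisfy $e^{-N}\ell(I)\lesssim\ell(Q)\lesssim\lambda\ell(I)$. It contains every cube that meets a curve $\beta$ from Lemma \ref{join}. If such a cube $Q$ touches $Q'$, then \eqref{poincare} and Taylor's formula give
\[
\sup_{2I}|\nabla^\mu(P_Q-P_{Q'})|\lesssim(\lambda\ell(I))^{k-1-\mu}\ell(Q)^{1-n/p}\|\nabla^ku\|_{L^p(Q^*)}\qquad(\mu<k).
\]
Sum along a chain of at most $CN$ cubes meeting $\beta$. For every $a$ as in Lemma \ref{join} and every $\mu\le k$ we get
\begin{equation}\label{chain}
|I|\,\ell(I)^{(\mu-k)p}\sup_{2I}|\nabla^\mu(P_a-P_{a_U})|^p\lesssim X_I:=\lambda^{kp}N^{p-1}\sum_{Q\in\mathcal Q(I)}\Big(\frac{\ell(Q)}{\ell(I)}\Big)^{p-n}\int_{Q^*}|\nabla^ku|^p .
\end{equation}

At a point $z\in U$ with $\varrho(z)>R+3$, apply Leibniz's rule to $v-P_{a_U}=\sum_{U'}\varphi_{U'}(P_{a_{U'}}-P_{a_U})$. This gives $|\nabla^kv(z)|^p\lesssim X_I/|I|$. If $R<\varrho(z)\le R+3$, apply it to
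\[
v-P_z=\psi(u-P_z)+(1-\psi)\sum_U\varphi_U(P_{a_U}-P_z).
\]
Here $\ell(I)\simeq d(z)$ for all pairs with $z\in U$. The first term is estimated by \eqref{poincare} and the second by \eqref{chain}. For a fixed $I$ the sets $U$ are disjoint subsets of $2I$. Therefore
\[
\int_{\Omega'}|\nabla^kv|^p\lesssim\sum_IX_I+\int_{\{|\varrho-R|\le5\}}|\nabla^ku|^p .
\]
A given $Q$ belongs to $\mathcal Q(I)$ for at most $C\lambda^n(N+\log\lambda)$ cubes $I$. The factor $(\ell(Q)/\ell(I))^{p-n}$ is at most $e^{CH}$ in case (A). It is bounded in case (B), because $p\ge n$. Interchanging the sums and replacing $T$ by $T+5$ gives the proposition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, cases \textup{(a)} and \textup{(b)}]
We may assume that $u$ is smooth. Use (A) in case (a) and (B) in case (b). Let $S$ be large, and compute $\Theta$ and $T$ with $h(S)$ in place of $h_j$. In both cases
\[
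\liminf_{S\to\infty}\Theta T/S=0 .
\]
In case (b) this holds because $n(n+1)p+n<2n^2p$.

Take $S$ with $\Theta T/S$ small. The levels $R_j\in[S/2,S]$ are at most $500h(S)$ apart. So we can select at least $cS/T$ of them with pairwise disjoint layers $\{|\varrho-R_j|\le T\}$. For one of these levels Proposition \ref{level} gives
\[
\|\nabla^k(u-v)\|_{L^p(\Omega)}^p\lesssim\int_{\{\varrho>S/2\}}|\nabla^ku|^p+\frac{\Theta T}{S}\int_\Omega|\nabla^ku|^p .
\]
The right-hand side can be made arbitrarily small.
\end{proof}

\section{Density in the $L^{1,p}$-norm for $p\ge n$}\label{first}

We turn to case (c). Its hypothesis implies $\sum_jh_j^{1-n}=\infty$. We may assume that $u$ is smooth and that
\begin{equation}\label{omega}
\sum_Q\omega_Q^p\,\ell(Q)^{n-p}<\infty,\qquad\text{where }\omega_Q=\osc_Qu .
\end{equation}
Indeed, subtract from a smooth $u$ the sum of $\phi_Q(u-u_Q)$ over all $Q$ outside a large finite family. By the Poincar\'e inequality the change is small in $L^{1,p}$, and the new function satisfies \eqref{omega}.

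Fix a large $j_0$ and put $F=\{\varrho\le R_{j_0}\}$. Let $\mathcal G$ be the family of rectifiable curves in $\Omega$ that have both end points in $F$ and meet $\{\varrho\ge R_{j_0+1}\}$. Their diameters are bounded below. Fix also $J>j_0$. In this section constants may depend on $\Omega$, $u$ and $j_0$, but not on $J$. Write $h_Q=h(\varrho(x_Q))$.

\subsection{Replacing the deep parts of a curve by chains}

Let $\gamma\in\mathcal G$ be parametrized on $[0,1]$, and let $j_0<j\le J$. Call $a\in[0,1]$ \emph{deep} if $\varrho(\gamma(a))\ge R_j$. Then $(\gamma(a),j)$ is a node, because the end points of $\gamma$ lie in $F$. Two deep times $a,b$ are \emph{linked} if $\pi_j\gamma(a)$ and $\pi_j\gamma(b)$ are joined by a chain of touching Whitney cubes with at most $N_j=\lceil C(n)h_j\rceil$ steps. The constant is chosen so that $k_j(\gamma(a),\gamma(b))\le12h_j$ implies that $a$ and $b$ are linked.

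Consider sequences
\[
0=b_0\le a_1\le b_1\le\dots\le a_\nu\le b_\nu\le a_{\nu+1}=1
\]
such that $a_i$ and $b_i$ are deep and linked for $1\le i\le\nu$, and such that $\varrho\le R_j$ on $\gamma([b_i,a_{i+1}])$ unless $b_i=a_{i+1}$. Such sequences exist: cut $\gamma$ into pieces of qh-diameter at most $1$, and take the first and last deep time of each piece that has one. Choose a sequence with minimal $\nu$, and for each $i$ a shortest chain from $\pi_j\gamma(a_i)$ to $\pi_j\gamma(b_i)$. We call $(\gamma(a_i),j)$ the \emph{root} of this chain.

Minimality has two consequences. First, $a_i$ and $a_{i'}$ are not linked if $i'\ge i+2$. So the roots with indices of equal parity are pairwise separated. Second, chains with indices $i$ and $i'\ge i+3$ have no common cube. Otherwise, splitting both chains at that cube, we would find that $a_i$ is linked to $b_{i'}$ or that $b_i$ is linked to $a_{i'}$. Either would reduce $\nu$.

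Let $\mathcal C(\gamma)$ be the set of all cubes in these chains, for $j_0<j\le J$. A cube in a chain of generation $j$, or a cube meeting $L_j$, satisfies $|\varrho(x_Q)-R_j|\lesssim h_j$. Since $j_0$ is large, it follows that $h_Q\simeq h_j$, and that each cube lies in boundedly many chains altogether. If $x,y$ are the end points of $\gamma$, then for each $j$
\[
|u(x)-u(y)|\le\int_\gamma|\nabla u|\chi_{\{\varrho\le R_J\}}\,ds+\sum_{\text{chains of generation }j}\ \sum_{Q}\omega_Q .
\]
Average this with the weights $h_j^{1-n}$. Writing $W_J=\sum_{j_0<j\le J}h_j^{1-n}$, we obtain
\begin{equation}\label{upper}
|u(x)-u(y)|\le\int_\gamma|\nabla u|\chi_{\{\varrho\le R_J\}}\,ds+\frac{C\Lambda(\gamma)}{W_J},\qquad\Lambda(\gamma)=\sum_{Q\in\mathcal C(\gamma)}h_Q^{1-n}\omega_Q .
\end{equation}

\begin{lem}\label{weight}
There is a bounded continuous function $G\ge0$ on $\R^n$ with $\|G\|_{L^p}\le C$ such that $\Lambda(\gamma)\le\int_\gamma G\,ds$ for all $\gamma\in\mathcal G$.
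\end{lem}

\begin{proof}
Put $q=p/(p-1)$ and $\alpha=(p-n)/(p-1)$. Then
\[
0\le\alpha<1,\qquad(n-1)q=n-\alpha,\qquad(n-1)(q-1)=1-\alpha .
\]
Only finitely many cubes can occur in the sets $\mathcal C(\gamma)$. Let $\epsilon>0$ be smaller than their side lengths. Let $\sigma_\gamma$ be the arc length measure of $\gamma$, convolved with the normalized indicator of $B(0,\epsilon)$. It suffices to prove that
\begin{equation}\label{dual}
\sum_\gamma\eta_\gamma\Lambda(\gamma)\lesssim\|\sigma\|_{L^q},\qquad\sigma=\sum_\gamma\eta_\gamma\sigma_\gamma,
\end{equation}
for all finitely supported weights $\eta_\gamma\ge0$ on $\mathcal G$. Indeed, the Hahn--Banach theorem then gives $G_0$ with $\|G_0\|_{L^p}\le C$ and $\int G_0\sigma_\gamma\ge\Lambda(\gamma)$ for all $\gamma$. We take for $G$ the same convolution of $|G_0|$.

Let $f$ be the Hardy--Littlewood maximal function of $\sigma$, and put $f^Q=\inf_Qf$. Let $\Phi(z,r)$ be the total weight of the curves with $\dist(z,\gamma)\le r$. For $r\le\diam\Omega$, each of these curves has Euclidean length at least $cr$ in $B(z,2r)$. For larger $r$ and $z\in\Omega$, the number $\Phi(z,r)$ no longer changes. Hence
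\begin{equation}\label{flux}
\Phi(z,r)\lesssim r^{n-1}f^Q\qquad\text{if }z\in\Omega,\ r\ge\epsilon\text{ and }Q\subset B(z,Cr).
\end{equation}
Let $\Phi_Q$ be the total weight of the curves with $Q\in\mathcal C(\gamma)$. By H\"older's inequality, \eqref{omega} and the maximal theorem, \eqref{dual} follows from
\begin{equation}\label{goal}
Y:=\sum_Q(h_Q^{1-n}\Phi_Q)^q\ell(Q)^\alpha\lesssim\|f\|_{L^q}^q .
\end{equation}

For $Q\in\mathcal C(\gamma)$ put
\[
s=\max\{\dist(x_Q,\gamma),h_Q\ell(Q)\},\qquad t=s^{1-n}\Phi(x_Q,s).
\]
Order the curves that use $Q$ by increasing distance from $x_Q$, and apply the inequality $(\sum_i\eta_i)^q\le q\sum_i\eta_i(\eta_1+\dots+\eta_i)^{q-1}$. This gives
\begin{equation}\label{Y}
Y\le q\sum_\gamma\eta_\gamma\sum_{Q\in\mathcal C(\gamma)}h_Q^{\alpha-n}\ell(Q)^\alpha\Phi(x_Q,s)^{q-1}\le q\sum_\gamma\eta_\gamma\sum_{Q\in\mathcal C(\gamma)}h_Q^{-n}s\,t^{q-1}.
\end{equation}
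The last step uses $\alpha\ge0$, that is, $p\ge n$.

Let $C_3$ be a large constant. For $m\ge0$ and a Whitney cube $Q'$, put $g_m(Q',\gamma)=\ell(Q')(f^{Q'})^{q-1}$ if
\[
\max\{\epsilon,\dist(x_{Q'},\gamma)\}\le C_3\kappa^mh_{Q'}\ell(Q'),
\]
and $g_m(Q',\gamma)=0$ otherwise. We claim that
\begin{equation}\label{charge}
\sum_{Q\in\mathcal C(\gamma)}h_Q^{-n}s\,t^{q-1}\lesssim\sum_{m\ge0}2^{-m}\kappa^{m(n-1)}\sum_{Q'}h_{Q'}^{1-n}g_m(Q',\gamma).
\end{equation}
If $s=h_Q\ell(Q)$, the term of $Q$ is at most $Ch_Q^{1-n}g_0(Q,\gamma)$ by \eqref{flux}.

Otherwise $s=\dist(x_Q,\gamma)$. Take a chain containing $Q$, of generation $j$ say, and any branch of its root. Assign depth $0$ to the cubes of the chain, and depth $m$ to the cubes meeting the curve $T$ of the node of the branch at depth $m$. There are at most $Ch_{j+m}$ cubes $Q'$ of depth $m$, and they satisfy $h_{Q'}\simeq h_{j+m}$. The union of all these cubes connects $x_Q$ to $\gamma$. So those meeting $B(x_Q,s)$ have total diameter at least $s$. They lie in $B(x_Q,Cs)$, and hence $t\lesssim f^{Q'}$ for each of them by \eqref{flux}.

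Discard the cubes of depth $m$ with $\ell(Q')<c\kappa^{-m}s/h_{Q'}$. If $c$ is small, their total diameter over all $m$ is at most $s/2$. Since $s\ge\epsilon$, each remaining cube satisfies the condition in the definition of $g_m$. Therefore
\[
s\,t^{q-1}\lesssim\sum_m\ \sum_{Q'\text{ of depth }m}g_m(Q',\gamma).
\]
Average over the branches as in Lemma \ref{sep}, and sum over the at most $Ch_j$ cubes $Q$ of the chain. The cubes $Q'$ belonging to a node at depth $m$ receive the coefficient
\[
C2^{-m}h_j^{1-n}\lesssim2^{-m}\kappa^{m(n-1)}h_{Q'}^{1-n}.
\]
Finally, sum over all chains. For fixed $m$, a cube $Q'$ occurs only boundedly many times. Indeed, it lies in boundedly many chains, it meets at most two layers $L_{j+m}$, and Lemma \ref{tree}(iii) applies to the roots of each generation and parity. This proves \eqref{charge}.

By \eqref{flux},
\[
\sum_\gamma\eta_\gamma g_m(Q',\gamma)\lesssim(\kappa^mh_{Q'})^{n-1}|Q'|\,(f^{Q'})^q .
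\]
Insert this and \eqref{charge} into \eqref{Y}. Since $\kappa^{2(n-1)}<\sqrt2$, the series in $m$ converges, and \eqref{goal} follows.
\end{proof}

\subsection{Proof of Theorem \ref{main} in case (c)}

Put $g=|\nabla u|\chi_{\{\varrho\le R_J\}}+CG/W_J$, with $C$ from \eqref{upper}. This function is bounded. Define
\[
v(z)=\inf\Big\{u(x)+\int_\gamma g\,ds:\ x\in F,\ \gamma\subset\Omega\text{ a rectifiable curve from $x$ to $z$}\Big\}.
\]
Every rectifiable curve with end points $x,y\in F$ satisfies $|u(x)-u(y)|\le\int_\gamma g\,ds$. For $\gamma\in\mathcal G$ this follows from \eqref{upper} and Lemma \ref{weight}. Any other such curve lies in $\{\varrho\le R_J\}$, where the inequality is trivial.

Thus $v=u$ on $F$. Also $v$ is locally Lipschitz, with $|\nabla v|\le g$ almost everywhere. Truncating $v$ at $\pm\max_F|u|$ keeps these properties and makes $v$ bounded. Then $v\in W^{1,\infty}(\Omega)$ and
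\[
\|\nabla(u-v)\|_{L^p(\Omega)}\le2\|\nabla u\|_{L^p(\Omega\setminus F)}+C/W_J .
\]
Choose first $j_0$ and then $J$ large, recalling that $W_J\to\infty$. Finally, the Meyers--Serrin mollification of a function in $W^{1,\infty}(\Omega)$ stays in $W^{1,\infty}(\Omega)$ when the radii are small enough. So $v$ can be replaced by a smooth function. \qed

\section{$h$-hyperbolic and related domains}\label{examples}

In this section constants may depend on the example under discussion.

\subsection{A perforated wall}\label{wall}

Let $r_j>0$ satisfy $cr_j\le r_{j+1}<r_j/2$. Let $\mathcal D_0$ consist of the cube $[-r_0/2,r_0/2]^{n-1}$ in the hyperplane $\{x_n=0\}$. Let $\mathcal D_{j+1}$ consist of the corner cubes of side $r_{j+1}$ of the cubes in $\mathcal D_j$. Then $\mathcal D_j$ has $n_j=2^{j(n-1)}$ members. Choose radii
\[
0<\varepsilon_j\le\min\{(r_j-2r_{j+1})/8,\ r_{j+1}/2\}.
\]
The balls $B(x_I,2\varepsilon_j)$, $I\in\mathcal D_j$, $j\ge0$, are pairwise disjoint. Put
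\[
\Omega=\{x\in B(0,4nr_0):x_n\ne0\}\cup\bigcup_{j\ge0}\bigcup_{I\in\mathcal D_j}B(x_I,\varepsilon_j),\qquad x_0=0 .
\]
Thus $\Omega$ consists of two half balls joined through the set of holes $S=\Omega\cap\{x_n=0\}$.

\begin{lem}\label{double}
For this domain, $\delta(R)\lesssim\max_{j\le C(R+1)}\log(r_j/\varepsilon_j)$.
\end{lem}

\begin{proof}
Write $\Delta$ for the maximum. Folding $\Omega$ onto $X=\Omega\cap\{x_n\ge0\}$ preserves $d$ and does not increase lengths. So $k_\Omega$ restricts to the quasihyperbolic metric of $X$. The space $X$ is uniform, because the half ball is. By \cite[Theorem 2.10, Lemma 2.13 and Theorem 3.6]{BHK}, $X$ is Gromov hyperbolic, its geodesics are uniform curves, and
\begin{equation}\label{unif}
k_\Omega(x,y)\lesssim\log\Big(1+\frac{|x-y|}{\min\{d(x),d(y)\}}\Big),\qquad x,y\in X .
\end{equation}

Let $b$ lie on a geodesic in $X$ from $x_0$ to a point $a\in S$, with $\varrho(b)\le2R$. We claim that $k_\Omega(b,S)\lesssim\Delta$. By uniformity, $|b-x_0|\lesssim d(b)$ or $|b-a|\lesssim d(b)$. In the first case $k_\Omega(b,x_0)\lesssim1$.

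In the second case let $a$ lie in the hole of $I\in\mathcal D_i$. If $d(b)\le\varepsilon_i$, this hole contains a point $c$ with $|c-a|\le d(b)\le d(c)$, and \eqref{unif} gives $k_\Omega(b,c)\lesssim1$. Otherwise let $j\le i$ be the largest index with $r_j\ge d(b)$, or $j=0$ if there is none. Let $I'\in\mathcal D_j$ contain $I$. Then $|b-x_{I'}|\lesssim r_j$ and $d(b)\gtrsim\varepsilon_j$, while $j\lesssim R+1$ by \eqref{qh}. Again \eqref{unif} gives the claim.

Write $(x|y)=\frac12(\varrho(x)+\varrho(y)-k_\Omega(x,y))$. We show that
\begin{equation}\label{product}
(x|y)\ge\min\{(x|z),(z|y)\}-C\Delta\qquad\text{for }x,y,z\in\{\varrho\le2R\}.
\end{equation}
If $x$ and $y$ lie in the same half, fold $z$ into that half and use the hyperbolicity of $X$. Otherwise we may assume that $z$ lies in the half of $y$. A geodesic from $x$ to $z$ contains a point $a\in S$, and $(x|z)\le\min\{(x|a),(a|z)\}$. Hyperbolicity of the half of $y$ gives
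\[
\tau:=\min\{(x|a),(a|y)\}\ge\min\{(x|z),(z|y)\}-C .
\]
Take a geodesic from $x_0$ to $a$ in the half of $x$. Let $b$ be its point with $\varrho(b)=\tau$, and let $\bar b$ be the mirror image of $b$. Hyperbolicity of the halves gives $k_\Omega(x,b)\le\varrho(x)-\tau+C$ and $k_\Omega(y,\bar b)\le\varrho(y)-\tau+C$. The claim gives $k_\Omega(b,\bar b)\lesssim\Delta$. Hence $(x|y)\ge\tau-C\Delta$, which proves \eqref{product}.

The standard passage from \eqref{product} to $C\Delta$-thin triangles uses only $x_0$ and points of the triangle; see \cite[Chapter 2]{GH}. A triangle with vertices in $\{\varrho\le R\}$ lies in $\{\varrho\le2R\}$, so the lemma follows.
\end{proof}

\begin{exm}\label{strict}
Take $r_j=4^{-j}$ and $\varepsilon_j=r_j/(16\log(j+3))$. Then $\delta(R)=O(\log\log R)$, so Theorem \ref{main}(a) applies. The domain is not Gromov hyperbolic. Indeed, a geodesic in $X$ from the center of a cube $I\in\mathcal D_j$ to the center of one of its corner cubes forms a bigon with its mirror image. By uniformity it contains a point $b$ with $|b-x_I|\lesssim r_j\lesssim d(b)$. By \eqref{qh}, a point of $S$ at bounded $k_\Omega$-distance from $b$ would lie in a hole with $\varepsilon_i\simeq r_i\simeq r_j$. This is impossible for large $j$.
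\end{exm}

\begin{proof}[Proof of Theorem \ref{sharp}\textup{(a)}]
If $p=1$, take $r_j=2^{-j}(j+2)/(j+1)$, so that $n_jr_j^{n-1}\simeq1$. If $1<p<n$, define $r_j$ by $n_jr_j^{n-p}=(j+j_1)^p$, with $j_1$ large. In both cases take $\varepsilon_j=cr_j(j+1)^{-a}$, where $c$ is small, $a\ge2$ and $a(n-p)>p+1$. By Lemma \ref{double}, $\delta(R)\lesssim\log(2+R)\lesssim h(R)$.

For $I\in\mathcal D_j$ let $I^+=I\times(r_j,2r_j)$, and let $I^-$ be its mirror image. Put
\[
\mathcal J_j(g)=\frac1{n_j}\sum_{I\in\mathcal D_j}(g_{I^+}-g_{I^-}).
\]
The Poincar\'e inequality in the boxes $I\times(r_{j+1},2r_j)$ and their mirror images gives
\[
|\mathcal J_{j+1}(g)-\mathcal J_j(g)|\lesssim(n_jr_j^{n-p})^{-1/p}\|\nabla g\|_{L^p(\Omega\cap\{r_{j+1}<|x_n|<2r_j\})}.
\]
These slabs have bounded overlap, and the coefficients form a sequence in $\ell^{p/(p-1)}$. Also $|\mathcal J_0(g)|\lesssim\|\nabla g\|_{L^p(\Omega)}$, since $\Omega$ is connected. So $\mathcal J=\lim_j\mathcal J_j$ is a bounded functional on $L^{1,p}(\Omega)$. If $\nabla g$ is bounded, integration through the hole at $x_I$ gives $|g_{I^+}-g_{I^-}|\lesssim r_j\|\nabla g\|_{L^\infty}$. Hence
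\begin{equation}\label{jump}
\mathcal J(\partial_n^{k-1}v)=0\qquad\text{for all }v\in W^{k,\infty}(\Omega).
\end{equation}

Let $\zeta_I$ be a standard cut-off function that equals $1$ on $B(x_I,3\varepsilon_j/2)$ and is supported in $B(x_I,2\varepsilon_j)$. Put $u=x_n^{k-1}(1-\sum_I\zeta_I)$ for $x_n>0$, and $u=0$ for $x_n\le0$. Then $u$ is smooth in $\Omega$, and
\[
\int_\Omega|\nabla^ku|^p\lesssim\sum_jn_j\varepsilon_j^{n-p}<\infty .
\]
The boxes $I^\pm$ miss all the supports, so $\mathcal J(\partial_n^{k-1}u)=(k-1)!$. By \eqref{jump}, $u$ is not in the closure of $W^{k,\infty}(\Omega)$.
\end{proof}

\begin{exm}\label{tunnels}
Density fails for all $k$ and $p$ in the following domain $D$. Start from the domain just used for $p=1$. From each closed ball $\overline B(x_I,\varepsilon_j)$ remove all points except those at distance less than $\tau_j=2^{-j^2-1}\varepsilon_j$ from its vertical axis. The holes become thin tunnels.

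The functional $\mathcal J$ is still bounded on $L^{1,1}(D)$, hence on $L^{1,p}(D)$, and \eqref{jump} still holds. Let $u=x_n^{k-1}$ above the wall and $u=0$ below it. In the tunnels let $u=x_n^{k-1}\zeta(x_n/\varepsilon_j)$, where $\zeta$ is smooth, $\zeta=0$ on $(-\infty,0]$ and $\zeta=1$ on $[1/2,\infty)$. Then
\[
\int_D|\nabla^ku|^p\lesssim\sum_jn_j\tau_j^{n-1}\varepsilon_j^{1-p}<\infty,\qquad\mathcal J(\partial_n^{k-1}u)=(k-1)! .
\]
\end{exm}

\subsection{Punctured domains}

When $\int_0^\infty h^{-n}\,dR<\infty$, the condition of $h$-hyperbolicity places no restriction on the Sobolev spaces at all.

\begin{prop}\label{puncture}
Let $h$ be a gauge with $\int_0^\infty h^{-n}\,dR<\infty$. Every bounded domain $D\subset\R^n$ contains a set $Z$, without accumulation points in $D$, such that $D\setminus Z$ is $h$-hyperbolic.
\end{prop}

We will cut $D$ into thin shells of small qh-diameter. The next lemma provides their thicknesses.

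\begin{lem}\label{ribs}
Let $\Sigma$ be a closed smooth Riemannian manifold of dimension $m\ge1$. Let $1\le b_1\le b_2\le\cdots$ satisfy $\sum_jb_j^{-m}<\infty$. There are Lipschitz functions $t_j\gtrsim b_j^{-m}$ on $\Sigma$ with the following properties. Their partial sums are uniformly Lipschitz and at most $1/3$. Any two points in one component of $\Sigma$ are joined by a path with $\int ds/t_j\lesssim b_j$.
\end{lem}

\begin{proof}
Using a finite atlas and cut-off functions, and multiplying by a constant at the end, we reduce to a construction on $\R^m$. There the partial sums must be bounded and uniformly Lipschitz, and points at distance at most $1$ must be joined by such paths of bounded diameter.

Group the indices into blocks $\{j:b\le b_j<2b\}$, where $b=1,2,4,\dots$, and let $M_b$ be the size of the block. Fix a nonempty block and put $A=(4m)^{2m}$. For each scale $s=A^{-i}\in[b^{-m},1]$ let
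\[
q=\lceil bs^{1/m}\rceil,\qquad w=s/(Aq).
\]
For each coordinate direction $e$, take the multilinear hat functions of the lattice $w\mathbb Z^{m-1}\subset e^\perp$, and add those whose indices agree modulo $q$. This gives $q^{m-1}$ functions $\beta_\nu$ with sum $1$, which we extend to be constant in the direction $e$. (If $m=1$, there is just the function $1$.) Any sum of distinct $\beta_\nu$ is $C/w$-Lipschitz. Each $\beta_\nu$ equals $1$ on a family of lines parallel to $e$ that is $s/A$-dense in the maximum norm.

Deal the functions $s^{1/(2m)}w\beta_\nu$ cyclically to the indices of the block, and give the rest of the last cycle to the last index. Let $t_j$ be $b^{-m}$ plus everything that $j$ receives, over all $s$ and $e$. The sum over the block is a constant, and it is at most
\[
M_bb^{-m}+C\sum_ss^{1/(2m)}w\,(M_bq^{1-m}+1)\lesssim M_bb^{-m}+b^{-1}.
\]
This is summable over the blocks. Partial sums within a block have Lipschitz constant at most $C\sum_ss^{1/(2m)}\lesssim1$.

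Let $c(s)$ be the largest cost $\int ds/t_j$ needed to join two points at distance at most $s$ in the maximum norm. If $s<b^{-m}$, a segment gives $c(s)\lesssim sb^m\le bs^{1/(2m)}$. For the scales used above, join the points by $m$ coordinate segments. Move each segment by at most $s/A$ onto a line where $t_j\ge s^{1/(2m)}w$. This gives
\[
c(s)\le Cbs^{1/(2m)}+2m\,c(s/A).
\]
Since $A^{1/(2m)}=4m$, iteration yields $c(1)\lesssim b$. The resulting paths have bounded diameter.
\end{proof}

\begin{proof}[Proof of Proposition \ref{puncture}]
Choose a nondecreasing function $\tilde h\ge1$ with $\tilde h=o(h)$ and $\int_0^\infty\tilde h^{-n}\,dR<\infty$. For instance, take $1$ plus the running maximum of $h(R)(\int_R^\infty h^{-n})^{1/(2n)}$. Put
\[
S_0=0,\qquad b_{j+1}=\tilde h(S_j),\qquad S_{j+1}=S_j+b_{j+1}.
\]
Then $\sum_jb_j^{1-n}<\infty$. Indeed, if $b_{j+1}\le2b_j$, then $b_j^{1-n}\le2^n\int_{S_{j-1}}^{S_j}\tilde h^{-n}$, and the remaining $b_j$ grow geometrically.

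Exhaust $D$ by smoothly bounded domains $D_l\Subset D_{l+1}$ with outer collars $\partial D_l\times[0,1]\subset D_{l+1}$. Let $t_j^l$ be given by Lemma \ref{ribs} on $\partial D_l$. Below, $C_l$ denotes constants that depend on these data for the indices $l$ and $l+1$. The integers $J_1<J_2<\cdots$ are chosen afterwards, with $J_l$ large in terms of $C_l$. For $J_l\le j<J_{l+1}$ put
\[
G_j=D_l\cup\Big\{(y,\tau):\ \tau<\tfrac13+\sum_{i<j}t_i^l(y)\Big\},\qquad\Sigma_j=\partial G_j .
\]
Let $Z_j$ be a maximal $e^{-b_j}$-separated subset of $\{x:\dist(x,\Sigma_j)=e^{-b_j}\}$. Put $Z=\bigcup_jZ_j$ and $\Omega=D\setminus Z$, and take $x_0\in D_1$.

The surfaces are uniformly Lipschitz graphs in each collar, so $\dist(\Sigma_j,\Sigma_{j+1})\ge b_j^{1-n}/C_l$. Hence the $e^{-b_j/2}$-neighbourhoods of the $\Sigma_j$ are pairwise disjoint. In such a neighbourhood $d\le\dist(\cdot,\Sigma_j)+C_le^{-b_j}$. So reaching $\Sigma_j$ from outside the neighbourhood costs qh-length at least $b_j/3$. It follows that
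\begin{equation}\label{depth}
\varrho\ge S_j/3-C\qquad\text{on }\Omega\setminus G_j .
\end{equation}

The balls $B(z,e^{-b_j}/3)$, $z\in Z_j$, are pairwise disjoint and miss the surfaces. Divide $\Omega$ into \emph{pieces} of two kinds. The first are the dyadic spherical shells of these punctured balls; they have bounded qh-diameter. The second are the components of $D\setminus\bigcup_j\Sigma_j$, with the balls removed.

Consider a piece of the second kind between $\Sigma_j$ and $\Sigma_{j+1}$, where $J_l\le j<J_{l+1}$. If $j+1<J_{l+1}$, let its core be the graph halfway between the two surfaces. There $d\ge t_j^l/C_l$, so the core has qh-diameter at most $C_lb_j$ by Lemma \ref{ribs}. If $j+1=J_{l+1}$, let its core be its part in $\overline D_{l+1}$ outside the $l$-th collar. This is connected and has qh-diameter at most $C_l$.

Every point of the piece can be joined to the core along a fibre of a collar, with at most $C_l$ detours around the removed balls. On this path $d\gtrsim\dist(\cdot,\Sigma_j\cup\Sigma_{j+1})+e^{-b_{j+1}}$. So the piece has qh-diameter at most
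\[
C_lb_{j+1}=C_l\tilde h(S_j)\le h(S_j).
\]
The innermost piece has finite qh-diameter. By \eqref{depth} and concavity, every piece that meets $\{\varrho\le R\}$ therefore has qh-diameter at most $Ch(R)$.

Each component of a surface $\Sigma_j$ separates $\R^n$, so the adjacency graph of the closed pieces is a tree. We finish with a bottleneck argument, as in Manning \cite{Ma}. Let $w$ lie on the side from $x$ to $y$ of a triangle with vertices in $\{\varrho\le R\}$. On the path in the tree from the piece of $x$ to the piece of $y$, let $P$ be the piece nearest to that of $w$.

Then $P$ meets both parts into which $w$ divides its side, and it meets the union of the other two sides. Since the side is a geodesic, $w$ is within twice the qh-diameter of $P$ of the other two sides. Finally, $P$ meets a geodesic from $x_0$ to $x$ or to $y$, so its qh-diameter is at most $Ch(R)$.
\end{proof}

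\begin{proof}[Proof of Theorem \ref{sharp}\textup{(b)}]
Apply Proposition \ref{puncture} to the domain of Example \ref{tunnels}. Since $n\ge2$, removing a discrete set changes neither $L^{k,p}$ nor $W^{k,\infty}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The functions $u$ in the counterexamples are bounded, so they belong to $W^{1,p}$ when $k=1$. For the positive part it is enough to approximate a bounded $u\in W^{1,p}(\Omega)$. Take $v_i\in C^\infty(\Omega)\cap W^{1,\infty}(\Omega)$ with $\nabla v_i\to\nabla u$ in $L^p$. After adding constants and passing to a subsequence, $v_i\to u$ almost everywhere. Let $\tau$ be smooth and bounded, with bounded derivative, and with $\tau(t)=t$ for $|t|\le\|u\|_{L^\infty}+1$. Then $\tau\circ v_i\to u$ in $W^{1,p}(\Omega)$ by dominated convergence.
\end{proof}

\end{document}
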